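\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath, amssymb, thmtools, thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\bw}{\mathbf w}
\newcommand{\bA}{\mathbf A}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Smooth plane curves without transverse lines]{On smooth plane curves over finite fields without transverse lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For $q=2^h$ with $h \geq 10$ composite, we construct smooth plane curves of degree $d<q$ which are tangent to every line defined over $\F_q$, and $d$ can be as small as $(1/2+o(1))q$.
  Thus Asgarli's Bertini theorem for reflexive curves of degree at most $q+1$ does not extend to all smooth curves.
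  In the other direction, we show that in every characteristic a transverse line exists once $q \geq 3d^{4/3}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X \subset \PP^2$ be a smooth curve of degree $d \geq 2$ over a finite field $\F_q$ of characteristic $p$.
A line is \emph{transverse} to $X$ if it meets $X$ in $d$ distinct points over $\overline\F_q$.
Bertini's theorem provides such lines over $\overline\F_q$, but each of the $q^2+q+1$ lines defined over $\F_q$ may be tangent to $X$.
When this happens, $X$ is called \emph{transverse-free} \cite{AF}.

There are two standard ways to repair Bertini's theorem over a finite field.
One may intersect with hypersurfaces of large degree, as Poonen does \cite{Poonen}, or one may keep linear sections and assume that $q$ is large compared with $d$, as in \cite{Ballico}, \cite{ADL1}, \cite{ADL2}.
For plane curves, Ballico's theorem \cite{Ballico} gives a transverse line over $\F_q$ whenever $q \geq d(d-1)$.

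Asgarli \cite{Asgarli} proved that for reflexive curves the much weaker condition
\begin{equation}\label{bound}
  q \geq d-1
\end{equation}
is enough, and he gave transverse-free curves of degree $q+2$.
He asked whether \eqref{bound} suffices for nonreflexive curves as well \cite[Question 1.3]{Asgarli}, and confirmed this for nonreflexive curves of degrees $p+1$ and $2p+1$ when $q>p$.
He later extended the theorem to all Frobenius classical curves \cite[Theorem 3.3.1]{Thesis}; see also \cite[\S1]{ADL2}.
For an arbitrary smooth plane curve we know of no published bound better than Ballico's.

We show that \eqref{bound} does not suffice in general.

\begin{restatable}{theorem}{Mainthm}
\label{Mainthm}
Let $q=2^h$, let $\F_r$ be a proper subfield of $\F_q$, and put $n=(q-1)/(r-1)$.
If $d \equiv 3 \bmod n$ and
\[
  \left( \frac12 + \sqrt{\frac 2h}\, \right) q \leq d \leq q+1 ,
\]
then there is a smooth transverse-free plane curve of degree $d$ over $\F_q$.
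\end{restatable}

For example, there is such a curve of degree $993$ over $\F_{1024}$.
The theorem applies to every composite $h \geq 10$, and for large $h$ it shows that \eqref{bound} fails by a factor tending to $2$ (Corollary \ref{composite}).
In the last section we use the order sequence of $X$ to limit how badly \eqref{bound} can fail.

\begin{restatable}{theorem}{Posthm}
\label{Posthm}
A smooth plane curve of degree $d$ over $\F_q$ has a transverse line defined over $\F_q$ in each of the following cases:
\begin{itemize}
\item[(a)] $q \geq 3d^{4/3}$;
\item[(b)] $p$ is odd, $q \leq p^3$, and $q \geq d-1$.
\end{itemize}
\end{restatable}

Our counterexamples all lie in characteristic two, where every plane curve is nonreflexive.
If Asgarli's question is restricted to odd characteristic, then we settle it only for $q \leq p^3$; for higher powers of $p$ we obtain no more than part (a).
The construction also gives nothing when $h$ is prime.

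\section{Background}

We recall what we need from the work of St\"ohr and Voloch \cite{SV} and of Hefez and Voloch \cite{HV}.
Throughout, \emph{rational} means defined over $\F_q$, and $\Fr$ is the $q$-power Frobenius map of $\PP^2$.
We write $\bx=(x,y,z)$, and if $v$ is a vector or a matrix, then $v^{[k]}$ is obtained by raising each entry to the $k$th power.

Let $X$ be a smooth plane curve of degree $d \geq 2$ with equation $f=0$.
The orders of the linear series cut out by lines are $0,1,\epsilon$, where $\epsilon$ is the intersection multiplicity of $X$ with its tangent line at a general point.
At every point this multiplicity is at least $\epsilon$.
The curve is \emph{Frobenius nonclassical} if $\Fr(P)$ lies on the tangent line at $P$ for all $P \in X$, or equivalently if $f$ divides $\bx^{[q]} \cdot \nabla f$.

\begin{lemma}[\cite{HV}, Proposition 1 and Theorem 1; \cite{SV}, Corollary 2.6 and Theorem 2.13]\label{known}
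Let $X$ be smooth and Frobenius nonclassical, with $N$ rational points.
Then $\epsilon$ is a power of $p$, the tangent line at a rational point meets $X$ there with multiplicity at least $\epsilon+1$, and
\[
  N = d(q+2-d), \qquad 2N \leq \epsilon\, d(d-3) + (q+2)d .
\]
\end{lemma}

Eliminating $N$ gives
\begin{equation}\label{lower}
  (\epsilon+2)\, d \geq q+3\epsilon+2 .
\end{equation}
The next observation is also well known; compare \cite{GPTU} and \cite[\S4]{Asgarli}.

\begin{lemma}\label{split}
Let $X$ be smooth and Frobenius nonclassical.
A rational line which is transverse to $X$ contains $d$ rational points of $X$.
\end{lemma}

\begin{proof}
A rational line through a nonrational point $P \in X$ contains the two distinct points $P$ and $\Fr(P)$, so it is the tangent line at $P$.
\end{proof}

\section{Frobenius Nonclassical Curves in Characteristic Two}

In this section and the next two, $q=2^h$.
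Let
\[
  H = x^qyz + xy^qz + xyz^q ,
\]
so that $\nabla H = \bx \times \bx^{[q]}$.
Adding a square to $H$ does not change its derivatives.
The forms $H+R^2$ occur in the description by Asgarli, Duan, and Lai of the smooth Frobenius nonclassical hypersurfaces of largest degree \cite{ADL3}.
We will use their factors, which define splitting curves, in the sense of Shimada \cite{Shimada}, for the double plane $w^2=H$.

\begin{lemma}\label{factor}
Let $f,g,R$ be forms over $\F_q$ with $\deg f \geq 2$, $\deg R = q/2+1$, and $fg = H+R^2$.
Suppose that every rational zero of $f$ is a zero of $g$.
Then the curve $f=0$ is smooth and Frobenius nonclassical.
\end{lemma}

\begin{proof}
On the curve $f=0$ we have
\[
  g \nabla f = \nabla(fg) = \bx \times \bx^{[q]} .
\]
At a nonrational point $P$ the right hand side is nonzero.
Hence $P$ is a smooth point, and its tangent line passes through $\Fr(P)$.

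Now let $P$ be a rational point of the curve, say with $z(P) \neq 0$.
We have $(fg)_{xy} = H_{xy} = z^q$.
Since $f(P)=g(P)=0$, this gives
\[
  f_x(P)g_y(P) + f_y(P)g_x(P) = z(P)^q \neq 0 ,
\]
and so $P$ is a smooth point as well.
\end{proof}

We need one factorization to start from.
Let $\F_r$ be a proper subfield of $\F_q$, let $n=(q-1)/(r-1)$, and for $c \in \F_r^*$ put
\[
  g_c = x^n + cy^n + c^2z^n .
\]
Since $n$ is odd, the curve $g_c=0$ is smooth, hence irreducible.
Since $n>1$, it contains no line.

\begin{lemma}\label{product}
There is a form $R$ of degree $q/2+1$ over $\F_2$ such that
\[
  xyz \prod_{c \in \F_r^*} g_c = H + R^2 .
\]
\end{lemma}

\begin{proof}
Write $r=2^e$, and let $a,b$ be the roots of $T^2+y^nT+x^nz^n$ in an algebraic closure of $\F_q(x,y,z)$.
Then $x^n g_c = (x^n+ca)(x^n+cb)$.
Taking the product over $c$ and using $n(r-1)=q-1$, we find
\[
  x^{q-1} \prod_c g_c = (x^{q-1}+a^{r-1})(x^{q-1}+b^{r-1}) ,
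\]
and therefore
\[
  \prod_c g_c = x^{q-1} + z^{q-1} + a^{r-1} + b^{r-1} .
\]
Put $\theta = a/y^n$ and $u=(xz/y^2)^n$.
Then $b/y^n = \theta+1$ and $\theta^2+\theta=u$, so
\[
  a^{r-1}+b^{r-1}
  = y^{q-1}\, \frac{\theta^r+\theta}{u}
  = y^{q-1} \sum_{j=0}^{e-1} u^{2^j-1} .
\]
Separating the term $j=0$ gives
\[
  xyz \prod_c g_c = H + \sum_{j=1}^{e-1} (xz)^{1+n(2^j-1)}\, y^{\,q-2n(2^j-1)} .
\]
In the last sum all exponents are even, because $n$ is odd, and nonnegative, because $2n(2^j-1) \leq n(r-2) < q$.
The sum is thus the square of a form over $\F_2$.
\end{proof}

\section{Construction of Transverse-Free Curves}

We now turn to the main result.

\Mainthm*

The factorization in Lemma \ref{product} will be altered so as to remove the unwanted rational zeros of one factor.
This is made possible by the following lemma, whose proof occupies the next section.
We fix a coordinate vector in $\F_q^3$ for each rational point, so that forms may be evaluated at rational points.

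\begin{lemma}\label{avoid}
Suppose that $0 \leq s<q$ and $h\binom{s+2}{2} \geq q^2+q+1$.
Given an element $b_P \in \F_q$ for each $P \in \PP^2(\F_q)$, there is a form $S$ of degree $s$ over $\F_q$ such that $S(P) \neq b_P$ for all $P$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Mainthm}]
Put $t=q+2-d$ and $s=d-q/2-1$, so that $d=t+2s$.
The bounds on $d$ give $t>0$ and $0<s \leq q/2$; in particular $t<d$ and $t \leq q/2$.
Since $q+2 \equiv 3 \bmod n$, the integer $t$ is a multiple of $n$.
Choose a subset $I \subset \F_r^*$ with $t/n$ elements, and let
\[
  g = \prod_{c \in I} g_c , \qquad
  f_0 = xyz \prod_{c \in \F_r^* \smallsetminus I} g_c .
\]
These forms have degrees $t$ and $d$, and $f_0g = H+R^2$ by Lemma \ref{product}.
For any form $S$ of degree $s$, the form
\[
  f = f_0 + gS^2
\]
again has degree $d$, and it satisfies $fg = H + (R+gS)^2$.

The lower bound on $d$ says that $h(s+1)^2 \geq 2q^2$.
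As $s+1<q$, it follows that
\[
  h\binom{s+2}{2} = \frac h2 (s+1)^2 + \frac h2 (s+1) \geq q^2 + \frac{q^2}{s+1} > q^2+q .
\]
By Lemma \ref{avoid} we may therefore choose $S$ so that $S(P)$ differs from the unique square root of $f_0(P)/g(P)$ at each rational point $P$ with $g(P) \neq 0$.
Then every rational zero of $f$ is a zero of $g$.
By Lemma \ref{factor}, the curve $X$ defined by $f$ is smooth and Frobenius nonclassical.

All rational points of $X$ lie on the curve $g=0$, which has degree $t$ and contains no line.
Hence a line contains at most $t<d$ rational points of $X$, and by Lemma \ref{split} no rational line is transverse to $X$.
\end{proof}

\begin{corollary}\label{composite}
For every composite $h \geq 10$ there is a smooth transverse-free plane curve over $\F_q$, $q=2^h$, of degree less than $q$.
Its degree may be taken to be $(1/2+O(h^{-1/2}))q$.
\end{corollary}

\begin{proof}
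Take $r=2^e$, where $e$ is the largest proper divisor of $h$.
Then $e \geq \sqrt h$ and $e \geq 5$, so $n<q/31$.
Since $1/2+\sqrt{1/5} < 30/31$, the degree $q+2-n<q$ satisfies the hypotheses of Theorem \ref{Mainthm}.
The least degree which does so is less than $(1/2+\sqrt{2/h})q+n$, and $n<q/(2^{\sqrt h}-1)$.
\end{proof}

\section{Forms Avoiding Prescribed Values}

Lemma \ref{avoid} is a statement of the same kind as the theorem of Alon and Tarsi on nowhere-zero points over fields of nonprime order \cite{AT}.
We deduce it from Rado's theorem \cite{Rado}: if $(V_P)$ is a finite family of subspaces of a vector space, and $\dim \sum_{P \in Y} V_P \geq |Y|$ for every set $Y$ of indices, then there are linearly independent vectors $v_P \in V_P$.

\begin{proof}[Proof of Lemma \ref{avoid}]
Let $W$ be the space of forms of degree $s$ over $\F_q$, and let $\lambda_P \in W^*$ be evaluation at the rational point $P$.
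Since $s<q$, no nonzero element of $W$ vanishes on all of $\F_q^3$.
Hence there is a set $\mathcal B$ of $\binom{s+2}{2}$ rational points for which the $\lambda_P$ form a basis of $W^*$.
Each translate $\gamma\mathcal B$ with $\gamma \in \operatorname{PGL}_3(\F_q)$ has the same property.

Let $Y$ be any set of rational points.
As the group is transitive on $\PP^2(\F_q)$, the average of $|\gamma\mathcal B \cap Y|$ over $\gamma$ is
\[
  \frac{|\mathcal B|\,|Y|}{q^2+q+1} \geq \frac{|Y|}{h} .
\]
Thus $\sum_{P \in Y} \F_q\lambda_P$ has dimension at least $|Y|/h$ over $\F_q$, and so at least $|Y|$ over $\F_2$.
By Rado's theorem, there are $c_P \in \F_q$ such that the $c_P\lambda_P$ are linearly independent over $\F_2$.

Let $\Tr$ be the trace from $\F_q$ to $\F_2$.
The map $\lambda \mapsto \Tr \circ \lambda$ is $\F_2$-linear and injective on $W^*$, so the functionals $S \mapsto \Tr(c_PS(P))$ are also independent over $\F_2$.
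The system
\[
  \Tr(c_PS(P)) = \Tr(c_Pb_P)+1, \qquad P \in \PP^2(\F_q),
\]
therefore has a solution $S \in W$, and any solution satisfies $S(P) \neq b_P$ for all $P$.
\end{proof}

\section{Curves of Small Degree}

We return to arbitrary characteristic.

\Posthm*

Throughout this section, $X$ is a smooth transverse-free curve of degree $d \leq q+1$ with equation $f=0$.
The first lemma is \cite[Theorem 3.3.1]{Thesis}; we include a proof to make clear that it holds for every $p$.

\begin{lemma}\label{isFNC}
The curve $X$ is Frobenius nonclassical.
\end{lemma}

\begin{proof}
Otherwise $\bx^{[q]} \cdot \nabla f$ cuts out an effective divisor $D$ of degree $d(d+q-1)$ on $X$.
It contains each point whose tangent line is rational.
It contains each rational point at least twice: if the point is the origin and the tangent line is $y=0$, then $D$ is given locally by $(x^q-x)\,dy/dx-(y^q-y)$, which is divisible by $x^2$.

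Every rational line is tangent to $X$ either at a rational point or at two or more conjugate points, and different lines have different points of tangency.
Hence $2(q^2+q+1) \leq d(d+q-1)$, which is impossible for $d \leq q+1$.
\end{proof}

The normal form in the next lemma is due to Pardini \cite{Pardini} and Hefez \cite{Hefez}, and the upper bound on $d$ to Hefez and Voloch \cite{HV}.
Again we give a proof which is valid for every $p$.

\begin{lemma}\label{normal}
Suppose that $\epsilon>2$, and put $\rho=q/\epsilon$.
Then $d=\epsilon m+1$ for some $m \geq 1$, and there are a vector $\bA$ of three forms of degree $m$ with no common zero and a nonzero form $G$ such that
\begin{equation}\label{identity}
  f = \bx \cdot \bA^{[\epsilon]}, \qquad \bx^{[\rho]} \cdot \bA = Gf .
\end{equation}
The entries of $\bA$ are not all $p$th powers, and
\[
  m \leq \frac{\rho-1}{\epsilon-1}, \qquad d \leq \frac{q-1}{\epsilon-1}, \qquad \deg G \leq 3m-3 .
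\]
\end{lemma}

\begin{proof}
Write $f(\bx+\bw) = \sum_j F_j(\bx,\bw)$ with $F_j$ homogeneous of degree $j$ in $\bw$.
The coefficients of $F_j$ are the Hasse derivatives of $f$ of order $j$.
Let $2 \leq j<\epsilon$.
For each $P \in X$, the form $F_j(P,\bw)$ vanishes on the tangent line, so it is divisible by $F_1(P,\bw)$.
Since $F_1(P,\bw)$ is never the zero form, the coefficients of the quotient are global sections of $\mathcal O_X(1-j)$, and hence are zero.
The coefficients of $F_j$ thus vanish on $X$, and having degree less than $d$, they vanish identically.

Consider a monomial of $f$, and reduce its three exponents modulo $\epsilon$.
If one residue were at least $2$, or if two residues were equal to $1$, then by Lucas's theorem $f$ would have a nonzero Hasse derivative of some order $j$ with $2 \leq j<\epsilon$.
So the residues have sum $0$ or $1$, and this sum is congruent to $d$.
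As $f$ is not a $p$th power, we get $d=\epsilon m+1$ and $f=\bx \cdot \bA^{[\epsilon]}$.
Here $\nabla f = \bA^{[\epsilon]}$, so the entries of $\bA$ have no common zero.
If they were all $p$th powers, then every tangent line would have contact at least $p\epsilon$.

Since $d \leq q+1$, we have $1 \leq m \leq \rho$.
By Lemma \ref{isFNC}, the irreducible form $f$ divides $\bx^{[q]} \cdot \nabla f = (\bx^{[\rho]} \cdot \bA)^\epsilon$, which gives \eqref{identity}.
If $G$ were zero, then $\bA = \bx^{[\rho]} \times \mathbf c$ for a vector $\mathbf c$ of degree $m-\rho \leq 0$, and $\bA$ would vanish at the point where $\bx^{[\rho]}=\mathbf c$.
Hence
\[
  \deg G = \rho-1-(\epsilon-1)m \geq 0 ,
\]
which gives the bounds on $m$ and $d$.
Finally, \eqref{lower} says that $\rho+2 \leq (\epsilon+2)m$, so $\deg G \leq 3m-3$.
\end{proof}

\begin{lemma}\label{cube}
If $\epsilon>2$, then $q>\epsilon^3$.
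\end{lemma}

\begin{proof}
Let $N_L$ be the number of rational points of $X$ on the rational line $L$.
Counting points and pairs of points gives $\sum_L N_L = N(q+1)$ and $\sum_L N_L^2 = N(N+q)$, so
\[
  \sum_L N_L(d-2\epsilon-N_L) = N\bigl( (d-2\epsilon)(q+1)-N-q \bigr) .
\]
If $L$ is tangent to $X$ at a nonrational point, then it is tangent at a conjugate point too.
In this case $N_L \leq d-2\epsilon$, and the corresponding term on the left is nonnegative.
There remain at most $N$ lines, each tangent at a rational point.
For these $N_L \leq d-\epsilon$ by Lemma \ref{known}, and the corresponding term is at least $-\epsilon(d-\epsilon)$.
Dividing by $N=d(q+2-d)>0$ and rearranging, we obtain
\begin{equation}\label{moment}
  d(d-1+\epsilon) \geq (2\epsilon+1)q + \epsilon(\epsilon+2) .
\end{equation}

Suppose that $q \leq \epsilon^3$.
Then $d \leq (q-1)/(\epsilon-1) \leq \epsilon^2+\epsilon+1$, so the left hand side of \eqref{moment} is at most
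\[
  \frac{\epsilon(\epsilon+2)}{\epsilon-1}\,(q-1) .
\]
For $\epsilon \geq 4$ the fraction is at most $2\epsilon+1$, contradicting \eqref{moment}.
For $\epsilon=3$ we get $\frac{15}{2}(q-1) \geq 7q+15$, that is, $q \geq 45$, contradicting $q \leq 27$.
\end{proof}

\begin{lemma}\label{gap}
If $\epsilon \geq 16$, then $q>\epsilon^4/8$.
\end{lemma}

\begin{proof}
Suppose that $q \leq \epsilon^4/8$, and put $\sigma=q/\epsilon^2$ and $\tau=q/\epsilon^3$.
By Lemma \ref{cube}, $\tau$ is a power of $p$ greater than $1$.
We work over $\overline\F_q$ and write $K=\overline\F_q(x,y,z)$.

The monomials $\bx^\alpha$ with all exponents less than $\epsilon$ form a basis of the polynomial ring over its subring of $\epsilon$th powers.
Expand
\[
  \bA = \sum_\alpha \bx^\alpha\, \mathbf a_\alpha^{[\epsilon]}, \qquad
  G\bx = \sum_\alpha \bx^\alpha\, \mathbf b_\alpha^{[\epsilon]} ,
\]
where $\mathbf a_\alpha$ and $\mathbf b_\alpha$ are vectors of forms of degrees at most $m/\epsilon$ and $3m/\epsilon$, respectively.
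By \eqref{identity},
\begin{equation}\label{twosided}
  \bx^{[\rho]} \cdot \bA = G\bx \cdot \bA^{[\epsilon]} ,
\end{equation}
and comparing coefficients of $\bx^\alpha$ gives $\mathbf a_\alpha \cdot \bx^{[\sigma]} = \mathbf b_\alpha \cdot \bA$ for every $\alpha$.

The $\mathbf b_\alpha$ span $K^3$.
Indeed, if $\mathbf c \in K^3$ is orthogonal to all of them, then $\mathbf c^{[\epsilon]} \cdot \bx=0$, and $x,y,z$ are linearly independent over $K^\epsilon$.
Choosing three independent $\mathbf b_\alpha$ and applying Cramer's rule, we obtain
\[
  \delta \bA = M_0\, \bx^{[\sigma]} ,
\]
where $\delta$ is a nonzero form of degree at most $9m/\epsilon$, and $M_0$ is a $3 \times 3$ matrix of forms of a common degree at most $7m/\epsilon$.
Multiplying \eqref{twosided} by $\delta^\epsilon$ now gives
\[
  \bx^{[\rho]} \cdot \Bigl( \delta^\epsilon \bA - G\, \bigl(M_0^{[\epsilon]}\bigr)^{T} \bx \Bigr) = 0 .
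\]
The vector in parentheses has degree at most $10m$, which is less than $\rho$ by Lemma \ref{normal}, so it is zero.

Let $M$ be the quotient of $M_0$ by the greatest common divisor of its entries, and let $k$ be its degree.
We have shown that $M\bx^{[\sigma]}$ and $(M^{[\epsilon]})^T\bx$ are both nonzero $K$-multiples of $\bA$.
The matrix $M$ has rank at least $2$.
Otherwise its rows would be multiples of one vector $\mathbf v$ of coprime polynomials, and $\bA$ would be a constant multiple of $\mathbf v^{[\epsilon]}$, contrary to Lemma \ref{normal}.
Moreover, since $\epsilon \geq 16$,
\[
  k \leq \frac{7m}{\epsilon} < \frac{7\sigma}{\epsilon-1} \leq \frac{7\epsilon^2}{8(\epsilon-1)} < \epsilon-1 .
\]

Let $M'$ be obtained from $M$ by raising its coefficients to the $\epsilon$th power, so that $M^{[\epsilon]} = M'(\bx^{[\epsilon]})$.
With a second triple of variables $\bw$, put
\[
  U(\bx,\bw) = M(\bx)\,\bw^{[\tau]}, \qquad V(\bx,\bw) = M'(\bw)^T\bx .
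\]
The cross product $U \times V$ vanishes when $\bw=\bx^{[\epsilon]}$.
Its degree in $\bx$ is $k+1<\epsilon$, so by the independence of the $\bx^\alpha$ it vanishes identically.

The entries of $U$ are coprime.
To see this, note that over $\overline K$ they are $\tau$th powers of linear forms in $\bw$, two of which are independent.
A common factor is therefore free of $\bw$, and so divides every entry of $M$.
The same argument, with the two sets of variables exchanged, shows that the entries of $V$ are coprime.
Hence $U$ is a constant multiple of $V$.
Their bidegrees are $(k,\tau)$ and $(1,k)$, so $\tau=k=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Posthm}]
In both cases $d \leq q+1$, so the preceding lemmas apply to any counterexample $X$.
If $p$ is odd, then $\epsilon \geq p>2$, and Lemma \ref{cube} gives $q>p^3$.
This proves (b).

For (a) we must show that $q<3d^{4/3}$.
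If $\epsilon=2$, then \eqref{lower} gives $d \geq 3$ and $q<4d<3d^{4/3}$.
If $3 \leq \epsilon \leq 15$, then $q \geq 2\epsilon^3$ by Lemma \ref{cube}, and so $(\epsilon+2)^4 \leq 54\epsilon^3 \leq 27q$.
If $\epsilon \geq 16$, then $(\epsilon+2)^4 < 2\epsilon^4 < 16q$ by Lemma \ref{gap}.
In the last two cases \eqref{lower} yields
\[
  q^4 < (\epsilon+2)^4 d^4 \leq 27q\,d^4 ,
\]
and again $q<3d^{4/3}$.
\end{proof}

\end{document}
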